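# Language Inclusion for Timed Automata: from Event Clocks to Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Language inclusion between timed automata is undecidable. Event clock automata escape this result by restricting how a specification uses its clocks. We prove that no restriction is needed when the specification must be met with a positive *margin*. Given arbitrary nondeterministic timed automata $A$ and $B$, over finite or infinite words, one can decide whether there is an $\varepsilon>0$ such that $B$, with all its guards tightened by $\varepsilon$, accepts every word of $A$. Such an $\varepsilon$ can be computed when it exists. If the guards of $A$ are loosened by $\varepsilon$ at the same time, the problem is EXPSPACE-complete. Both results also hold when $B$ is replaced by a formula of full metric temporal logic, with past operators and punctual constraints.

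## 1 Introduction

*Timed automata* [4] are the standard model of real-time systems. The natural way to verify a system $A$ against a specification $B$ is to check that $L(A)\subseteq L(B)$. This problem is undecidable [4], and much of the later theory looks for ways around that fact.

*Event clock automata* [6] are one such way. Their clocks are driven by the input word, so they can be complemented and inclusion is decidable. Geeraerts, Raskin and Sznajder [14] examined how much of the usual machinery survives in this model. They showed that regions still give the untimed language, although they are not a bisimulation, and that zone-based analysis can diverge. A terminating zone algorithm is given in [3]. The situation in logic is similar. Metric temporal logic (MTL) is undecidable [20], and decidability is recovered by banning punctual constraints [5] or through refinements of that ban [18]. All these solutions restrict the specification.

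A second approach starts from the observation that the undecidability proofs need infinitely precise clocks. Inclusion nevertheless stays undecidable under the topological semantics of [15] (see [17]), with drifting clocks [7], and under sampling at an unknown rate [1]. Digitization [16, 19] decides inclusion of an automaton with non-strict guards in one with strict guards, when time stamps may coincide. It gives no tolerance, however: "some delay is positive" holds of every time-divergent word, whereas "some delay is at least $\varepsilon$" fails on some word for every $\varepsilon>0$.

Puri [21] proposed to ask for a tolerance explicitly: is the system still correct when its guards are loosened by some $\varepsilon>0$? This is decidable for safety [21, 12], for $\omega$-regular properties [10] and for a fragment of MTL [9]. These results are the closest to ours. They leave the specification unperturbed, so it must again come from a decidable class.

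In this paper we put the tolerance on the specification. Write $B^{-\varepsilon}$ for $B$ with its guards tightened by $\varepsilon$, and $A^{+\varepsilon}$ for $A$ with its guards loosened by $\varepsilon$. Tightening was studied, for a different purpose, in [22]. We prove the following results, which to our knowledge are new.

1. **Inclusion with a margin is decidable for all timed automata.** One can decide whether $L(A)\subseteq L(B^{-\varepsilon})$ for some $\varepsilon>0$, and compute such an $\varepsilon$ (Theorem 1). The system $A$ keeps its exact semantics.
2. **Robust inclusion is EXPSPACE-complete.** This is the question whether $L(A^{+\varepsilon})\subseteq L(B^{-\varepsilon})$ for some $\varepsilon>0$ (Theorem 2). The margin on $B$ is essential: perturbing $A$ alone leaves a problem that contains universality.
3. **The same holds for full MTL with past** (Theorem 3). In particular, deciding whether an MTL formula is satisfiable under every positive relaxation of its constraints is EXPSPACE-complete.

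The difficulty is that $\varepsilon$ is unknown. To follow all runs of $B$ up to precision $\varepsilon$, one must store about $1/\varepsilon$ values of each clock, so no fixed region automaton applies. We show that a counterexample for one very small margin can be described by a *sketch*. A sketch keeps a bounded number of short, homogeneous stretches in each time unit, and replaces them from time to time. Conversely, these stretches can be inflated until they fill almost all the time, provided that duration can be passed *slowly* from old stretches to new ones. This last condition is a network flow problem.

Several ingredients are borrowed. Reading a real timing as an average of integer timings comes from digitization [16] and the corner-point abstraction [8]. Turning a flow problem into a boundedness problem by max-flow min-cut is an idea of Colcombet, Fijalkow and Ohlmann [11]. Boundedness was applied to timed automata in [2]. Our use of profiles of Büchi automata follows [23].

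Section 3 defines sketches, Section 4 proves Theorem 1, and Section 5 proves Theorems 2 and 3.

## 2 Preliminaries

**Timed words and timed automata.** A *timed word* is an infinite sequence of *events* $(a_1,t_1)(a_2,t_2)\cdots$ with $0\le t_1\le t_2\le\cdots$ and $t_i\to\infty$. We write $w[t,t')$ for the finite untimed word formed by the events of $w$ with time in $[t,t')$.

A *timed automaton* has finitely many locations and clocks, an initial location, accepting locations, and edges. An edge carries a letter, a guard and a set of clocks to reset. A guard is a conjunction of *lower atoms* $x>c$, $x\ge c$ and *upper atoms* $x<c$, $x\le c$, with $c\in\mathbb N$ written in binary. Clocks start at $0$. A run is accepting if it enters accepting locations infinitely often.

Finite words are a special case: add to both automata an accepting sink, entered from the final locations on a fresh letter. Strictly increasing time stamps can be imposed by $A$ with one more clock.

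**Margins.** The automaton $B^{-\varepsilon}$ is obtained from $B$ by replacing each lower atom with $x\ge c+\varepsilon$ and each upper atom with $x\le c-\varepsilon$. For $B^{+\varepsilon}$ we use $x\ge c-\varepsilon$ and $x\le c+\varepsilon$. Thus $L(B^{-\varepsilon})\subseteq L(B)\subseteq L(B^{+\varepsilon})$.

**Profiles.** Our untimed Büchi automata have accepting transitions. The *profile* of a finite word is the set of triples $(p,b,p')$ such that the word labels a path from $p$ to $p'$, where the bit $b$ tells whether this path uses an accepting transition. Profiles form a finite monoid. Acceptance of an infinite word is unchanged when factors are replaced by factors with the same profiles, as long as the word stays infinite.

**Cost logic.** We use the following theorem of Vanden Boom, proved in [24] for infinite trees and hence valid for infinite words.

**Fact 1.** *Let $\psi(N)$ be a sentence of weak monadic second-order logic extended with atoms $|Z|\le N$, all occurring positively. It is decidable whether there is an $N$ such that $\psi(N)$ holds in all infinite words.*

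Recall that every $\omega$-regular language is definable in weak monadic second-order logic.

**Conventions.** Fix $A$ and $B$, with sets of clocks $X_A$ and $X_B$, and let $M\ge1$ bound their constants. We delete the edges of $B$ that have an upper atom with constant $0$, since $B^{-\varepsilon}$ never takes them.

We take the *edges of $A$* as the alphabet $\Sigma$, and let $B$ read their labels. A timed word over $\Sigma$ is *legal* if it is an accepting run of $A$. The question is then whether, for some $\varepsilon>0$, the automaton $B^{-\varepsilon}$ accepts all legal timed words.

## 3 Regions and margins

**Types.** We attach three finite pieces of information to a word $v\in\Sigma^*$.

*The profile.* Let $\mathcal A$ be a Büchi automaton that accepts $x_0\#x_1\#\cdots$, with all $x_k\in\Sigma^*$, iff some legal timed word $w$ satisfies $w[k,k+1)=x_k$ for all $k$. It is the region automaton [4] of $A$ extended with a clock that emits $\#$ at each positive integer time. Its accepting transitions read the edges that enter accepting locations of $A$. The first piece is the profile of $v$ in $\mathcal A$.

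*The action on integer valuations.* Let $V=\{0,\dots,M+1\}^{X_A}$, where $M+1$ stands for all values above $M$. A *tick* adds one to every clock. A letter can be read from $\nu\in V$ if $\nu$ satisfies its guard with all atoms made non-strict, and it then performs its resets. The second piece is the partial function that $v$ induces on $V$.

*The summaries.* Consider a path of $B$ labelled by $v$ that never tests a lower atom on a clock reset earlier on the path. Its *summary* $(q,\gamma,Y,b,q')$ consists of:

- its first and last locations $q$ and $q'$;
- the set $\gamma$ of atoms that it tests on clocks it has not yet reset;
- the set $Y$ of clocks that it resets;
- a bit $b$ telling whether it enters an accepting location.

The third piece is the set of all summaries of $v$.

These three pieces form the *type* $\tau(v)$. Since $\tau(v)$ and $\tau(v')$ determine $\tau(vv')$, types form a finite, computable monoid.

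**Sketches.** Fix $r=3|V|^2$ *names*. A *slot* is a symbol $(F,v)$, where $F$ is a name and $\tau(v)$ is idempotent. A *sketch* is an infinite word $\sigma_0\#\sigma_1\#\cdots$ in which each *round* $\sigma_k$ is a finite word of letters and slots, with no name occurring twice. Only the type of $v$ will matter, so we regard the alphabet of sketches as finite.

A sketch is *legal* if $\mathcal A$ accepts the word obtained by replacing each slot $(F,v)$ with $v$. A *family* is a name together with a maximal interval of rounds in which that name occurs. The family is *alive* in these rounds, and we denote it by its name.

Intuitively, a slot stands for very many copies of $v$ spread over a stretch of time. The slots of one family occupy nearly the same stretch in successive time units.

**Runs on sketches.** A *division* of a sketch splits each slot into finitely many *cells* $[\theta_{i},\theta_{i+1}]$, with $0=\theta_0<\dots<\theta_j=1$. Every cell of the slot $(F,v)$ carries the word $v$. Each letter outside the slots is a cell too, and carries that letter. We add an initial cell at the start of round $0$, which is deemed to reset all clocks.

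Each family measures time as if its own slot filled the whole round. For a cell $C$ of round $k$ and a family $F$ alive in that round, put

$$[\mathrm{lo}_F(C),\mathrm{hi}_F(C)]=\begin{cases}[k,k]&\text{if $C$ precedes the slot of $F$,}\\ [k+\theta,\,k+\theta']&\text{if $C$ is the cell $[\theta,\theta']$ of that slot,}\\ [k+1,k+1]&\text{if $C$ follows that slot.}\end{cases}$$

**Definition 1.** A *run* on a sketch chooses a division and, for each non-initial cell, a summary of the word it carries. The summaries must form a path from the initial location of $B$, and they must satisfy the following conditions.

Let a cell $C$ of round $k$ have in its set $\gamma$ an atom with clock $x$ and constant $c$. Let $C'$, in round $k'$, be the last earlier cell that resets $x$.

- For a lower atom, either $k-k'\ge M+2$, or $\mathrm{lo}_F(C)-\mathrm{hi}_F(C')>c$ for some family $F$ alive in both rounds.
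- For an upper atom, $\mathrm{hi}_F(C)-\mathrm{lo}_F(C')<c$ for some family $F$ alive in both rounds.

The run is *accepting* if infinitely many of its summaries have $b=1$. A sketch with no accepting run is *rejected*.

No margin appears in this definition, and a region construction applies to it.

**Lemma 1.** *One can compute a Büchi automaton $\mathcal N$ and a number $K\ge1$ with the following properties. A sketch has an accepting run iff $\mathcal N$ accepts it, and in that case it has an accepting run with at most $K$ cells in each slot. If $A$ has no clocks, then $\mathcal N$ has exponentially many states, and its transitions on a slot are computable from the type in exponential time.*

*Proof.* We build a run cell by cell. At the start of each round we guess its set of names, and we verify the guess at the end. A *configuration* records the location, the names of the current round, those already passed, and, inside a slot, the right end of the last cell.

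For each clock, last reset in a cell $C'$ of round $k'$, the configuration also records whether $k-k'\ge M+2$. If so, every lower atom on that clock holds and every upper atom fails, so nothing more is needed. Otherwise it records $k-k'$, the families alive since round $k'$, and, for each of them, $\mathrm{lo}_F(C')-k'$ and $\mathrm{hi}_F(C')-k'$. These numbers are $0$ or $1$ for all families but at most one.

A configuration therefore consists of finite data and at most $2|X_B|+1$ numbers in $[0,1]$. Call two configurations equivalent if an increasing bijection of $[0,1]$ maps one to the other. Definition 1 only compares such numbers up to integer shifts, so these bijections map steps to steps. Hence the equivalence is a bisimulation. It has finitely many classes, and exponentially many when $r=3$.

The states of $\mathcal N$ are the classes. A transition on a slot is a path of cell steps from $\theta=0$ to $\theta=1$, and it is accepting if some step has $b=1$. Every transition is witnessed by a path of length at most $K$, where $K$ is twice the number of classes. By bisimulation, every run of $\mathcal N$ lifts to a run on the sketch that follows these paths. ∎

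In particular, the legal rejected sketches form an effectively $\omega$-regular set.

## 4 Flows and margins

A sketch may be rejected for a poor reason. For instance, it may have no slots, so that no guard can be confirmed. We now measure how much duration its slots can carry.

**The network of a sketch.** A *place* in a round is a position between two symbols, one of the two ends, or a slot. A place *takes $\nu$ to $\nu'$* if the round, with one tick inserted at this place, can be read from $\nu$ and ends in $\nu'$. Here a slot $(F,v)$ is read as $v\cdot\mathrm{tick}\cdot v$ if it is the chosen place, and as $v$ otherwise.

*Layer $k$* of the network has the nodes $(k,\nu)$ and $(k,\nu,F)$, for all $\nu\in V$ and all names $F$. There are three kinds of arcs:

- an arc $(k,\nu)\to(k+1,\nu')$ of capacity $1$, if some place of round $k$ takes $\nu$ to $\nu'$;
- an arc $(k,\nu,F)\to(k+1,\nu',F)$ of infinite capacity, if round $k$ has a slot named $F$ that takes $\nu$ to $\nu'$;
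- arcs of capacity $1$ in both directions between $(k,\nu)$ and $(k,\nu,F)$.

We speak of *unit arcs* and *infinite arcs*. At most $\kappa=|V|^2+2r|V|$ unit arcs start in any one layer.

The *sources* are the nodes of layer $0$ with the zero valuation. A *cut* is a finite set of nodes containing the sources. Its *capacity* is the total capacity of the arcs leaving it. The *width* of the sketch is the least capacity of a cut.

**From sketches to timed words.** Wide sketches give counterexamples for small margins.

**Proposition 1.** *For every $\varepsilon>0$ there is an $N$ with the following property. If some legal rejected sketch has width at least $N$, then some legal timed word is not accepted by $B^{-\varepsilon}$.*

*Proof.* Take $N\ge2$ with $(4+(M+2)^2\kappa)/N<\varepsilon$, and let $\sigma$ be such a sketch. Apply the max-flow min-cut theorem to each finite initial part of its network, and then König's lemma. This gives $N$ infinite paths from the sources that together use each unit arc at most once. We call them *lanes*. Each lane selects a place in every round, and when it takes an infinite arc it selects the corresponding slot.

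*The word.* Replace each slot $(F,v)$ by $v^N$, and let $u$ be the resulting word. Since slot types are idempotent, $\mathcal A$ accepts $u$. So the letters of $u$ have a legal timing $t^0$ that puts round $k$ in $[k,k+1)$.

Each lane $\ell$ also gives a timing. Insert a tick in each round at the place selected by $\ell$. If that place is a slot, put the tick between two of its $N$ copies, chosen uniformly at random. Let $t_\ell(e)$ be the expected number of ticks before the event $e$.

By idempotence, every outcome satisfies the non-strict versions of the guards of $A$, and hence so does $t_\ell$. Let $\bar t$ be the average of the $N$ timings $t_\ell$, and put

$$t=\left(1-\tfrac1N\right)\bar t+\tfrac1N\,t^0 .$$

This timing is non-decreasing and divergent. It satisfies the guards of $A$, including the strict ones, because $t^0$ does. It thus defines a legal timed word $w$, and $|t-\bar t|\le1/N$ at every event.

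*The word is not accepted.* Divide each slot into $N$ equal cells, one for each copy of $v$. If $\ell$ selects the slot of $F$ in round $k$, then copy number $i\in\{0,\dots,N-1\}$ gets the time $k+i/(N-1)$, which lies in $[k+i/N,\,k+(i+1)/N]$. So, for every event $e$ in a cell $C$ of that round,

$$t_\ell(e)\in[\mathrm{lo}_F(C),\mathrm{hi}_F(C)],\quad\text{an interval of length at most }1/N. \tag{1}$$

Suppose that $B^{-\varepsilon}$ has an accepting run on $w$. Events in one cell have the same time under $\bar t$, so they are less than $\varepsilon$ apart in $w$. The run therefore tests no lower atom on a clock reset in the same cell, and its part on each cell has a summary. We check that these summaries satisfy Definition 1.

Let an atom with constant $c$ be tested at an event $e$ in a cell $C$ of round $k$. Let its clock be last reset at $e'$, in an earlier cell $C'$ of round $k'$; for the initial cell, $e'$ has time $0$ in every timing. Put $d_\ell=t_\ell(e)-t_\ell(e')$. The clock value in $w$ is within $2/N$ of the average of the $d_\ell$.

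If $k-k'\ge M+2$, then a lower atom satisfies Definition 1. An upper atom cannot have been passed, since every $d_\ell$ is at least $M+1$.

Now let $k-k'\le M+1$, so that $0\le d_\ell\le M+2$ for all lanes. All but $(M+2)\kappa$ lanes use no unit arc starting in the layers $k',\dots,k$. Each of these *steady* lanes selects the slots of one family throughout the rounds $k',\dots,k$.

If the atom is a lower atom and violates Definition 1, then (1) gives $d_\ell\le c+2/N$ for every steady lane. The clock value in $w$ is then at most $c+(4+(M+2)^2\kappa)/N<c+\varepsilon$.

If it is an upper atom and violates Definition 1, then $d_\ell\ge c-2/N$ for every steady lane. In the same way, the clock value exceeds $c-\varepsilon$.

Both cases contradict the guards of $B^{-\varepsilon}$. So $\sigma$ has an accepting run, contrary to our assumption. ∎

**From timed words to sketches.** The converse is the main step. It is essential that the number $r$ of names does not depend on $N$.

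**Proposition 2.** *For every $N\ge1$ one can compute an $n$ with the following property. If some legal timed word is not accepted by $B^{-1/n}$, then some legal rejected sketch has width at least $N$.*

*Proof.* Let $w$ be such a word. The number $n$ is fixed in Step 3 and does not depend on $w$.

*Step 1: thresholds.* For a *threshold* $s\in(0,1)$, insert a tick at each time $k+s$, before any event occurring at that time. An event at time $t$ is then preceded by $\lfloor t-s\rfloor+1$ ticks. Since

$$\lfloor t-t'\rfloor\le\lfloor t-s\rfloor-\lfloor t'-s\rfloor\le\lceil t-t'\rceil,$$

the word with these ticks can be read from the zero valuation. Let $\nu_s(k)\in V$ be the valuation reached at the start of round $k$.

As a function of $s$, the valuation $\nu_s(k)$ changes only at the fractional parts of the last reset times before $k$. There are at most $|X_A|$ of these. Let $R_k$ be the relation $\{(\nu_s(k),\nu_s(k+1))\mid s\in(0,1)\}$. For $k<k'$, let $R_{k,k'}$ be the composition of $R_k,\dots,R_{k'-1}$.

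*Step 2: checkpoints.* Put

$$\delta=\frac1{N(|V|^2+2)},\qquad h=N(N+1)(|V|+1).$$

By Ramsey's theorem we can compute an $H$ such that any $H$ consecutive layers contain $h|V|/\delta+1$ layers on which all the relations $R_{k,k'}$ are equal.

For $i\ge1$, choose such layers in $[(i-1)H,\,iH)$, and let $R$ be their common relation. It is transitive. Put two valuations in the same *class* if they are equal or related by $R$ in both directions. Along the chosen layers, each threshold changes class fewer than $|V|$ times.

Split the gaps between successive chosen layers into $|V|/\delta$ consecutive groups of $h$ gaps. In some group, the thresholds that change class have Lebesgue measure at most $\delta$. The $h+1$ layers of that group form *checkpoint $i$*.

A threshold that stays in one class on these layers is *settled* in that class. A class in which some threshold is settled is *recurrent*. Any two valuations of a recurrent class, equal or not, are related by $R$.

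Checkpoint $0$ is layer $0$ alone, with all thresholds settled in the class formed by the zero valuation.

*Step 3: the sketch.* Let $D$ and $D'$ be classes of checkpoints $i$ and $i+1$. Call $(i,D,D')$ *heavy* if the thresholds settled in both $D$ and $D'$ have measure at least $\delta$.

Each heavy triple receives a family, alive in the rounds $k\ge0$ with $(i-1)H\le k<(i+1)H$. Its name is determined by $i\bmod3$ and by the pair of classes. So $r$ names suffice, and a name is reused only after a gap.

We place these families one at a time. Let $\Lambda=(2H+1)|X_A|+1$, and divide $(0,1)$ into equal *boxes* of length $\delta/(\Lambda(r+2))$.

The lifetime of a family involves at most $2H+1$ layers. The points where $\nu_s(k)$ changes, for these layers $k$, split $(0,1)$ into at most $\Lambda$ intervals. By heaviness, one of these intervals has length at least $\delta/\Lambda$ and consists of thresholds settled in $D$ and $D'$. It contains the interiors of at least $r+1$ boxes. Choose one of them that is not used by an earlier family with an overlapping lifetime.

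Let $m=2KH+2$, with $K$ from Lemma 1. Colour each pair $s<s'$ of multiples of $1/n$ inside the box by the types of the words $w[k+s,\,k+s')$, for all rounds $k$ of the lifetime. The number of colours is bounded independently of $w$. We fix $n$ so large that Ramsey's theorem always gives *marks* $s_1<\dots<s_m$ all of whose pairs have the same colour.

Round $k$ of our sketch $\sigma$ is $w[k,k+1)$, modified as follows. For each family $F$ alive in round $k$, the factor $v=w[k+s_1,\,k+s_m)$ is replaced by the slot $(F,v)$. These factors do not overlap, and their types are idempotent because $m\ge3$. The sketch is legal because $w$ is.

*Step 4: the sketch is rejected.* Suppose that $\sigma$ has an accepting run. By Lemma 1, it has one with at most $K$ cells per slot.

The slots of a family $F$ then use at most $m$ division points in total. Map these points to the marks of $F$ by a strictly increasing map $\varphi$ with $\varphi(0)=s_1$ and $\varphi(1)=s_m$. The cell $[\theta,\theta']$ of round $k$ corresponds to the factor $w[k+\varphi(\theta),\,k+\varphi(\theta'))$. This factor has the type of the slot, so it labels a path with the chosen summary.

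Concatenating the paths of all cells gives a path of $B$ on $w$ that enters accepting locations infinitely often. We check its guards with margin $1/n$.

An atom on a clock reset in the same cell is an upper atom with $c\ge1$. The clock value is at most $1-1/n$, so the atom holds with this margin. A lower atom with $k-k'\ge M+2$ holds with this margin too.

Every remaining atom is justified by some family $F$. For integers $j$ and division points $\theta$ of $F$, define

$$\Phi^-(j+\theta)=j+\varphi(\theta)\ \text{ if }\theta\in(0,1],\qquad \Phi^+(j+\theta)=j+\varphi(\theta)\ \text{ if }\theta\in[0,1).$$

Both maps commute with integer shifts. Every event of a cell $C$ has its time in $[\Phi^-(\mathrm{lo}_F(C)),\ \Phi^+(\mathrm{hi}_F(C))]$. Since the marks are distinct multiples of $1/n$ in $(0,1)$,

$$y>y'\quad\text{implies}\quad\Phi^-(y)\ge\Phi^+(y')+1/n .$$

For a lower atom, take $y=\mathrm{lo}_F(C)$ and $y'=\mathrm{hi}_F(C')+c$. The clock value is then at least $c+1/n$. For an upper atom, take $y=\mathrm{lo}_F(C')+c$ and $y'=\mathrm{hi}_F(C)$. The clock value is then at most $c-1/n$. Thus $B^{-1/n}$ accepts $w$, a contradiction.

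*Step 5: the sketch is wide.* We first locate the thresholds in the network.

If $s$ is outside the intervals $[s_1,s_m]$ of all families alive in round $k$, then its tick falls at a place that is not a slot. If $s$ is the mark $s_2$ of such a family, then its tick splits $v$ into two words of type $\tau(v)$. The slot therefore takes $\nu_s(k)$ to $\nu_s(k+1)$, and all other thresholds inside the same box have the same valuations.

It follows that every pair in $R_k$ gives a unit arc. Moreover, each family $F$ has a path of infinite arcs through the nodes $(k,\nu_{s_2}(k),F)$, for its whole lifetime.

Suppose that a cut $S$ has capacity less than $N$, and put $S_k=\{\nu\mid(k,\nu)\in S\}$. Call round $k$ *bad* if $R_k$ leads from $S_k$ to the complement of $S_{k+1}$. Fewer than $N$ rounds are bad.

The bad rounds split checkpoint $i\ge1$ into at most $N$ parts. One part has more than $(N+1)(|V|+1)$ layers. Within this part, a recurrent class that meets $S_k$ at one layer is contained in $S_k$ at all later layers.

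Remove, for each recurrent class, the first layer of the part at which it meets $S_k$. At most $|V|+1$ pieces remain, and one of them has at least $N$ layers. Call these layers *quiet*. Each recurrent class is either contained in $S_k$ at all quiet layers or disjoint from $S_k$ at all of them. Let $z_i$ be a quiet layer of checkpoint $i$, and let $z_0=0$.

Let $f(k)$ be the measure of $\{s\mid\nu_s(k)\in S_k\}$. We have $f(0)=1$, and $f(k)=0$ for large $k$. The function $f$ can decrease only in bad rounds. Hence $f(z_i)-f(z_{i+1})\ge1/N$ for some $i$.

So the thresholds that are in $S$ at layer $z_i$ and outside $S$ at layer $z_{i+1}$ have measure at least $1/N$. Those unsettled at one of the two checkpoints have measure at most $2\delta$, and $(1/N-2\delta)/|V|^2=\delta$. There is therefore a heavy triple $(i,D,D')$ such that $D$ meets $S_{z_i}$ and $D'$ is not contained in $S_{z_{i+1}}$.

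Consider the path of infinite arcs of its family $F$. This path has a node in $S$ at checkpoint $i$. For $i=0$, that node is a source. For $i\ge1$, if there were no such node, then an arc $(k,\nu)\to(k,\nu,F)$ would leave $S$ at each of $N$ quiet layers.

No infinite arc leaves $S$, so the path is in $S$ throughout checkpoint $i+1$. But then an arc $(k,\nu,F)\to(k,\nu)$ leaves $S$ at each of $N$ quiet layers of that checkpoint. This contradicts the choice of $S$. ∎

**Deciding inclusion.** The two propositions reduce the existence of a margin to a boundedness question.

**Theorem 1.** *Given timed automata $A$ and $B$, it is decidable whether $L(A)\subseteq L(B^{-\varepsilon})$ for some $\varepsilon>0$. When the answer is positive, such an $\varepsilon$ can be computed.*

*Proof.* By Propositions 1 and 2, such an $\varepsilon$ exists iff the widths of the legal rejected sketches are bounded.

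The arcs starting in layer $k$ are determined by a finite-state computation on round $k$. A cut can be described by finitely many finite sets of positions, one for each kind of node in a layer. So the following statement is a sentence $\psi(N)$ as in Fact 1:

> Either the word is not a legal rejected sketch, or there are a cut $S$ and a set $Z$ of layers with $|Z|\le N$ such that every arc leaving $S$ is a unit arc starting in a layer of $Z$.

For a legal rejected sketch, $\psi(N)$ holds if the width is at most $N$, and it implies that the width is at most $\kappa N$. Fact 1 therefore decides boundedness.

For each fixed $N$, the sentence $\psi(N)$ defines an $\omega$-regular language. In the bounded case we can thus find a bound by exhaustive search. Proposition 2 then gives $\varepsilon=1/n$. ∎

## 5 Robust automata and temporal logic

**Perturbing both automata.** When the system is perturbed too, its guards can be moved into the specification. The flow problem then becomes much simpler.

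**Theorem 2.** *Deciding whether $L(A^{+\varepsilon})\subseteq L(B^{-\varepsilon})$ for some $\varepsilon>0$ is EXPSPACE-complete. Hardness already holds when $A$ accepts all timed words and $B$ has one clock.*

*Proof.* *Removing the clocks of $A$.* Recall that the letters are the edges of $A$. Let $A_0$ be $A$ without its clocks. Let $B_0$ be the union of $B$ with an automaton that guesses a violated atom of $A$. This automaton mimics the resets of the clock concerned, tests the opposite atom once, and then accepts.

If $L(A^{+\varepsilon})\subseteq L(B^{-\varepsilon})$, then $L(A_0)\subseteq L(B_0^{-\varepsilon})$. The latter inclusion in turn implies $L(A^{+\varepsilon/2})\subseteq L(B^{-\varepsilon/2})$. It therefore suffices to solve the problem of Theorem 1 when $A$ has no clocks. In that case $|V|=1$, $r=3$, and $\mathcal A$ is just $A$ with loops on $\#$.

*Relays.* A *relay* is a sketch whose rounds are grouped into consecutive nonempty *epochs* $1,2,\dots$, such that every round of epoch $j$ has exactly the names $j-1$ and $j$ modulo $3$.

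When $|V|=1$, the proof of Proposition 2 builds a relay with epochs of length $H$, and $H$ may be chosen as large as we wish. Conversely, a relay whose epochs have at least $N$ rounds has width at least $N$. Indeed, $N$ lanes can pass from the older family to the newer one during each epoch, one lane per layer.

For a finite sequence $y$ of rounds, let $\pi(y)$ be the pair of its profiles in $\mathcal N$ and in $\mathcal A$, where $\mathcal A$ reads each slot as its word. Call a relay *pumpable* if each epoch contains a nonempty sequence of consecutive rounds whose value under $\pi$ is idempotent.

By Ramsey's theorem, a relay with long enough epochs is pumpable. Repeating the idempotent sequences makes all epochs as long as we wish, and preserves both legality and rejection. By Propositions 1 and 2, *there is no margin iff there is a legal, rejected, pumpable relay*.

*Upper bound.* By Ramsey's theorem again, such a relay can be taken of the form $xy^\omega$. Here $x$ and $y$ each consist of a positive multiple of three epochs, $\pi(xy)=\pi(x)$ and $\pi(yy)=\pi(y)$. Each of $\mathcal A$ and $\mathcal N$ accepts such a word iff $x$ leads to a state $p$ with $(p,1,p)$ in the profile of $y$.

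We guess $x$ and $y$ symbol by symbol, and the word of each slot letter by letter. We also guess the idempotent sequence in each epoch. Only a constant number of types and profiles are stored at any time, and each has exponential size by Lemma 1. Savitch's theorem gives membership in EXPSPACE.

*Lower bound.* We reduce from corridor tiling, which is EXPSPACE-complete [13]. An instance gives tiles, horizontal and vertical constraints, a first tile, a last tile, and a width $W$ in binary. It asks whether some rectangle of width $W$ can be tiled.

Encode a tiling row by row, flag the first tile of each row, and append infinitely many blanks. Put $U=4W+4$. The automaton $B$ accepts a timed word if it finds one of the following faults:

1. the untimed word is not of this form, breaks a horizontal constraint, or has a wrong first or last tile;
2. two consecutive events are at distance less than $U-1$ or more than $U+1$;
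3. two tiles are at a distance in $(WU-U/2,\ WU+U/2)$, and either they break a vertical constraint or the first is flagged and the second is not;
4. a flagged tile is followed by a flagged tile or a blank at distance less than $WU-U/2$.

One clock suffices. If a tiling exists, then its encoding with all delays equal to $U$ is not accepted even by $B$.

Suppose that no tiling exists, and take any timed word. Either $B^{-1}$ finds fault 2, or all delays between consecutive events lie in $(U-2,U+2)$. In the latter case, events $j\le W$ positions apart are at a distance within $2W$ of $jU$. Since $U/2=2W+2$, the automaton $B^{-1}$ finds any row of the wrong length and any vertical mismatch. So it finds one of the faults 1, 3 and 4, and $B^{-1}$ accepts all timed words. ∎

**Metric temporal logic.** MTL formulas are built from letters by Boolean connectives and the strict operators $\psi_1\,\mathsf U_I\,\psi_2$ (until) and $\psi_1\,\mathsf S_I\,\psi_2$ (since). They are evaluated at events, and a word satisfies a formula if its first event does. The interval $I$ is given by at most one lower atom and at most one upper atom on the time distance. Punctual intervals $[c,c]$ are allowed.

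The formula $\phi^{-\varepsilon}$ is obtained by tightening the atoms under an even number of negations and loosening the others. The formula $\phi^{+\varepsilon}$ is defined in the opposite way, so that $\neg(\phi^{-\varepsilon})=(\neg\phi)^{+\varepsilon}$.

**Theorem 3.** *Let $A$ be a timed automaton and $\phi$ an MTL formula.*

1. *It is decidable whether, for some $\varepsilon>0$, all words of $A$ satisfy $\phi^{-\varepsilon}$.*
2. *The same question with $A^{+\varepsilon}$ in place of $A$ is EXPSPACE-complete.*
3. *Deciding whether $\phi^{+\varepsilon}$ is satisfiable for every $\varepsilon>0$ is EXPSPACE-complete.*

*Proof.* Let $\chi$ be $\neg\phi$ in negation normal form, using the duals of $\mathsf U_I$ and $\mathsf S_I$. Extend the alphabet so that each event carries a set of subformulas of $\chi$, called its *labels*. The automaton $A$ ignores the labels.

A labelling is *$\varepsilon$-sound* if $\chi$ labels the first event and every label is true when its immediate subformulas are read off the labels and its own interval is perturbed as in $\chi^{+\varepsilon}$. By induction, a word satisfies $\chi^{+\varepsilon}$ iff it has an $\varepsilon$-sound labelling.

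We build an automaton $B$ that guesses a faulty label. A missing label $\chi$, and faults in letters or Boolean connectives, need no clock. For a temporal label at an event $e$, call an event a *candidate* if it meets the untimed conditions for being a witness.

- For $\mathsf U_I$, the automaton resets a clock at $e$. At every candidate it checks that the distance is below $I$ or above $I$.
- For $\mathsf S_I$, it splits the candidates into an older part and a newer part, either of which may be empty. It resets one clock at the last older candidate and another at the first newer candidate. At $e$ it checks that the first clock is above $I$ and the second is below $I$, omitting the test for an empty part.
- For a dual operator, it guesses one event that refutes the label, and checks that its distance from $e$ lies in $I$.

The automaton $B^{-\varepsilon}$ accepts every labelled word that is not $\varepsilon$-sound, and accepts none that is $\varepsilon/2$-sound. Hence the questions in items 1 and 2 are equivalent to those of Theorems 1 and 2 for $A$ and $B$.

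The automaton $B$ has two clocks and polynomially many locations and atoms. Its alphabet is exponential, but its edges on a given letter are computable in polynomial time. This is all that the algorithm of Theorem 2 needs. Item 3 is the complement of item 2 for $\neg\phi$ and an automaton that accepts all words.

For hardness, the four faults in the proof of Theorem 2 are expressed by formulas of polynomial size with the same timing constraints, and the same argument applies. ∎

## 6 Future work: symbolic algorithms

The problem of Theorem 1 is EXPSPACE-hard, by the reduction in Theorem 2, but we have not determined its exact complexity. The margin that we compute comes from Ramsey's theorem and is far too small to be of practical use. Good bounds on the margin remain to be found.

The automaton $\mathcal N$ is a region automaton, and an implementation would need zones instead. Its guards are difference constraints on the ends of cells, which suggests that the symbolic methods developed for event clocks [14, 3] can be adapted to it.

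Finally, we have not treated silent transitions, alternating automata or games. Games seem to need a new idea. The proof of Proposition 2 places each family by inspecting the future of the word, which a player cannot do.

## References

1. P. A. Abdulla, P. Krcal, W. Yi. Sampled universality of timed automata. *FoSSaCS*, 2007.
2. P. A. Abdulla, P. Krcal, W. Yi. Sampled semantics of timed automata. *Logical Methods in Computer Science* 6(3), 2010.
3. S. Akshay, P. Gastin, R. Govind, B. Srivathsan. Simulations for event-clock automata. *CONCUR*, 2022.
4. R. Alur, D. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2), 1994.
5. R. Alur, T. Feder, T. A. Henzinger. The benefits of relaxing punctuality. *Journal of the ACM* 43(1), 1996.
6. R. Alur, L. Fix, T. A. Henzinger. Event-clock automata: a determinizable class of timed automata. *Theoretical Computer Science* 211(1–2), 1999.
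7. R. Alur, S. La Torre, P. Madhusudan. Perturbed timed automata. *HSCC*, 2005.
8. P. Bouyer, E. Brinksma, K. G. Larsen. Optimal infinite scheduling for multi-priced timed automata. *Formal Methods in System Design* 32(1), 2008.
9. P. Bouyer, N. Markey, P.-A. Reynier. Robust analysis of timed automata via channel machines. *FoSSaCS*, 2008.
10. P. Bouyer, N. Markey, O. Sankur. Robust model-checking of timed automata via pumping in channel machines. *FORMATS*, 2011.
11. T. Colcombet, N. Fijalkow, P. Ohlmann. Controlling a random population. *FoSSaCS*, 2020.
12. M. De Wulf, L. Doyen, N. Markey, J.-F. Raskin. Robust safety of timed automata. *Formal Methods in System Design* 33, 2008.
13. P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.
14. G. Geeraerts, J.-F. Raskin, N. Sznajder. Event clock automata: from theory to practice. *FORMATS*, 2011. arXiv:1107.4138.
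15. V. Gupta, T. A. Henzinger, R. Jagadeesan. Robust timed automata. *HART*, 1997.
16. T. A. Henzinger, Z. Manna, A. Pnueli. What good are digital clocks? *ICALP*, 1992.
17. T. A. Henzinger, J.-F. Raskin. Robust undecidability of timed and hybrid systems. *HSCC*, 2000.
18. S. N. Krishna, K. Madnani, M. Mazo Jr., P. K. Pandya. Generalizing non-punctuality for timed temporal logic with freeze quantifiers. arXiv:2105.09534, 2021.
19. J. Ouaknine, J. Worrell. Revisiting digitization, robustness, and decidability for timed automata. *LICS*, 2003.
20. J. Ouaknine, J. Worrell. On metric temporal logic and faulty Turing machines. *FoSSaCS*, 2006.
21. A. Puri. Dynamical properties of timed automata. *Discrete Event Dynamic Systems* 10, 2000.
22. O. Sankur, P. Bouyer, N. Markey. Shrinking timed automata. *FSTTCS*, 2011.
23. A. P. Sistla, M. Y. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoretical Computer Science* 49, 1987.
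24. M. Vanden Boom. Weak cost monadic logic over infinite trees. *MFCS*, 2011.
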